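\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Len}{\operatorname{length}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{The Bogomolov--Miyaoka--Yau inequality for surfaces that do not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective surface in characteristic $p$, and let $\ell(X)$ be the least length of a finite subscheme carrying the obstruction to lifting $X$ modulo $p^2$. We prove that $c_1^2\le 3c_2+\frac{13}{2}\ell(X)$ for every minimal surface of general type when $p\ge 3$. The order of the error term is optimal. We also extend Bogomolov's inequality for Higgs sheaves of rank at most $p$ to all smooth projective varieties, with an error term of the same kind.
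\end{abstract}
\maketitle

\section{Introduction}
The Chern numbers of a minimal complex surface of general type satisfy
\begin{equation}\tag{BMY}
c_1^2\le 3c_2
\end{equation}
by the theorem of Miyaoka \cite{Mi} and Yau \cite{Ya}. In characteristic $p>0$ no inequality of this shape holds. Frobenius pull-backs of a non-isotrivial smooth fibration have constant $c_2$ and unbounded $c_1^2$ \cite{Sz}. The ratios $c_1^2/c_2$ of simply connected surfaces are dense in $[2,\infty)$ \cite{Ur}, and $c_2$ can be negative \cite{Ra, Gu}.

Two kinds of substitutes are known. The first applies to every surface but gives up the constant $3$. Gu \cite{Gu} proved that $\chi(\cO_X)\ge\kappa_pc_1^2$ with $\kappa_p>0$ for $p\ge3$, and Gu, Sun and Zhou \cite{GSZ} proved for all $p$ that
\begin{equation}\label{GSZ}
c_1^2\le 32\chi(\cO_X),\qquad\text{that is,}\qquad c_2\ge-\tfrac58c_1^2 .
\end{equation}
The second kind restricts the surface. For instance, Hodge--Witt surfaces satisfy $c_1^2\le 5c_2+6b_1$ (see \cite{Jo}). The result closest to ours is Langer's theorem \cite{La3} that (BMY) itself holds if $p\ge3$ and $X$ lifts to the ring $W_2$ of Witt vectors of length two. Its hypothesis is the vanishing of one class
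$$\ob(X)\in H^2(X,T_X),$$
and it gives no information once this class is non-zero.

\begin{Que}
Is the failure of {\rm(BMY)} bounded by the size of $\ob(X)$?
\end{Que}

We answer this question with the following notion of size. By Serre duality $\ob(X)$ is a linear form on $H^0(X,\Omega^1_X\otimes\omega_X)$. Let $\ell(X)$ be the least length of a finite subscheme $Z\subset X$ such that this form kills all sections vanishing on $Z$. Thus $\ell(X)=0$ exactly when $X$ lifts to $W_2$.

\begin{Thm}[Main Theorem]\label{Main}
Let $X$ be a minimal surface of general type over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $p\ge3$, then $c_1^2\le 3c_2+\frac{13}{2}\,\ell(X)$.
\item If $p\ge5$ and $c_2\ge0$, then $c_1^2\le 3c_2+\frac{4p^2}{p^2-1}\,\ell(X)$.
\item If $p=2$, then $c_1^2\le 4c_2+10\,\ell(X)$.
\item In all cases $\ell(X)\le 139\,c_1^2$.
\end{enumerate}
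\end{Thm}

Langer's inequalities are the case $\ell(X)=0$. The theorem does not follow by combining them with \eqref{GSZ}, because there are non-liftable surfaces with bounded $\ell$ and arbitrarily large $c_1^2$ (Proposition~\ref{double}). The surfaces studied in \cite{Gu} lie at the other extreme: their obstruction is as large as it can be, up to a constant factor.

\begin{Cor}\label{negative}
Let $X$ be a minimal surface of general type with $c_2\le0$, and let $p\ge3$. Then $\frac{2}{13}c_1^2\le\ell(X)\le139\,c_1^2$.
\end{Cor}

Such surfaces exist with unbounded $c_1^2$ (\cite{Gu}, \S3), and they satisfy $c_1^2-3c_2\ge\ell/139$. So the error term in Theorem~\ref{Main}(1) cannot be replaced by $o(\ell)$.

The Main Theorem comes from a result valid in every dimension. For a smooth projective variety $X$ with an ample divisor $H$, the obstruction is carried by a subscheme of codimension two. We write $\ell_H(X)$ for the least degree of such a subscheme (Definition~\ref{def l}).

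\begin{Thm}\label{Higgs}
Let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic $p>0$. Every slope $H$-semistable Higgs sheaf $E$ of rank $r$, with $2\le r\le p$, satisfies
$$\bigl(2rc_2(E)-(r-1)c_1(E)^2\bigr)\cdot H^{n-2}\ \ge\ -\frac{2r(r^3-r-3)}{3}\cdot\frac{p^2}{p^2-1}\cdot\ell_H(X).$$
\end{Thm}

For $\ell_H(X)=0$ this is the main theorem of \cite{La3}. Corrected Bogomolov inequalities for sheaves without Higgs field were proved in \cite{La1} and \cite{Ko}; there the correction depends on the positivity of $\Omega^1_X$ or on Chern numbers. We deduce a Miyaoka--Yau inequality in higher dimension when $\Omega_X^1$ is semistable (Corollary~\ref{MY}). We also obtain the following extension of the vanishing theorem of Deligne, Illusie and Raynaud \cite{DI} for surfaces.

\begin{Cor}\label{vanishing}
Let $L$ be a nef invertible sheaf on a smooth projective surface $X$ in characteristic $p>0$.
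\begin{enumerate}
\item If $L^2>\frac{4p^2}{p^2-1}\,\ell(X)$, then $H^0(X,\Omega_X^1\otimes L^{-1})=0$.
\item If $L^2>\frac{4}{p^2-1}\,\ell(X)$, then $H^1(X,L^{-1})=0$.
\end{enumerate}
\end{Cor}

\begin{Rem}
These results fall short of a numerical criterion for (BMY). The invariant $\ell(X)$ is hard to compute, and the general bound $\ell(X)\le h^2(X,T_X)$ is too weak to give new restrictions on the pair $(c_1^2,c_2)$. In particular we do not know whether (BMY) holds as soon as $p$ exceeds a fixed polynomial in $c_1^2$. Nor do we know the best constants in Theorem~\ref{Main}.
\end{Rem}

Here is the idea of the proof. Langer's argument uses the Higgs--de Rham flow of Lan, Sheng and Zuo \cite{LSZ2}. The inverse Cartier transform of Ogus and Vologodsky \cite{OV} preserves semistability and multiplies the discriminant by $p^2$. Since discriminants are bounded below, they cannot be negative. Without a lifting this transform is not available on $X$. It is available on $X\setminus Z$, and we extend the result reflexively across $Z$. Reflexive extension was used in this way by Langer \cite{La4} on normal varieties, under liftability hypotheses.

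The new points are the choice of a lifting of $X\setminus Z$ whose poles are bounded by the scheme $Z$, and an estimate of the contribution of these poles to $c_2$. The transition function near $Z$ is an exponential, and its Pad\'e approximants provide enough local sections. The resulting error does not grow along the flow, so the iteration survives.

Section~2 defines $\ell_H$ and recalls the results we use. Section~3 estimates $\ell$ in examples and proves Theorem~\ref{Main}(4). Section~4 proves Theorem~\ref{Higgs} and its corollaries, and Section~5 completes the proof of the Main Theorem. The local estimate is proved in the Appendix.

\begin{Rem}[Notation]
The field $k$ is algebraically closed of characteristic $p>0$, and a lifting is a flat lifting to $W_2=W_2(k)$. We write $F$ for the absolute Frobenius morphism. Unless stated otherwise, $X$ is a smooth projective $k$-variety of dimension $n\ge2$ with an ample divisor $H$. Semistable means torsion free and slope $H$-semistable. For a sheaf $E$ of rank $r$ we put
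$$\Delta(E):=\bigl(2rc_2(E)-(r-1)c_1(E)^2\bigr)\cdot H^{n-2}=\bigl(c_1(E)^2-2r\,\mathrm{ch}_2(E)\bigr)\cdot H^{n-2}.$$
\end{Rem}

\section{Preliminaries}
\subsection{The size of the obstruction}
We use the standard deformation theory of smooth schemes (\cite{Il}, \S8.5). A smooth $k$-variety $U$ has a lifting if and only if $\ob(U)\in H^2(U,T_U)$ vanishes. In that case the isomorphism classes of liftings form a torsor under $H^1(U,T_U)$. The automorphisms of a lifting are the maps $1+p\delta$ with $\delta\in H^0(U,T_U)$.

Let $Z\subset X$ be a closed subscheme of codimension at least two, possibly empty, and let $j:U=X\setminus Z\to X$ be the inclusion. The local cohomology sheaves $\cH^i_Z(T_X)$ vanish for $i<2$. Hence
$$H^2_Z(X,T_X)=H^0(X,\cH_Z^2(T_X))=H^0(X,R^1j_*T_U),$$
and the Leray spectral sequence of $j$ gives the exact sequence of local cohomology
\begin{equation}\label{local sequence}
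H^1(U,T_U)\to H^2_Z(X,T_X)\to H^2(X,T_X)\to H^2(U,T_U).
\end{equation}

\begin{Def}\label{def l}
We say that $Z$ \emph{carries} a class $o\in H^2(X,T_X)$ if $o$ is the image of a section $\xi$ of $\cH^2_Z(T_X)$ with $I_Z\xi=0$. Put
$$\deg Z:=\sum_\eta\Len(\cO_{Z,\eta})\,\bigl(H^{n-2}\cdot\overline{\{\eta\}}\bigr),$$
where $\eta$ runs over the points of $Z$ of codimension two in $X$. We define $\ell_H(X)$ as the least degree of a subscheme carrying $\ob(X)$.
\end{Def}

Such subschemes exist. Indeed, if $Z$ is the intersection of two very ample divisors without common component, then $U$ is a union of two affine open sets. So $H^2(U,T_U)=0$, and some thickening of $Z$ carries $\ob(X)$. If $\deg Z=0$, then $\cH_Z^2(T_X)=0$. Therefore $\ell_H(X)=0$ if and only if $X$ lifts.

If $Z$ carries $o$ and $Z'$ carries $o'$, then the scheme-theoretic union $Z\cup Z'$ carries $o+o'$, and its degree is at most $\deg Z+\deg Z'$.

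Suppose $n=2$. The classes in $H^2_Z(X,T_X)$ killed by $I_Z$ form the subspace $\Ext^2(\cO_Z,T_X)$, and we have an exact sequence
$$\Ext^2(\cO_Z,T_X)\to H^2(X,T_X)\to\Ext^2(I_Z,T_X)=H^0(X,I_Z\otimes\Omega_X^1\otimes\omega_X)^\vee .$$
So $\ell_H(X)$ is the number $\ell(X)$ of the introduction.

Return to arbitrary $n$, and let $\widetilde U$ be a lifting of $U$. An affine open set $W\subset X$ has a lifting $\widetilde W$, unique up to isomorphism. Over $W\cap U$ the two liftings differ by a class in $H^1(W\cap U,T_X)$. These classes glue to an element
$$\xi(\widetilde U)\in H^0(X,R^1j_*T_U)=H^2_Z(X,T_X),$$
which we call the \emph{polar part} of $\widetilde U$.

\begin{Lem}\label{polar}
If $Z$ carries $\ob(X)$, then $U$ has a lifting whose polar part is killed by $I_Z$.
\end{Lem}
\begin{proof}
By \eqref{local sequence} we have $\ob(U)=0$, so $U$ has a lifting $\widetilde U$. We first check that $\xi(\widetilde U)$ maps to $\pm\ob(X)$.

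Choose an affine cover $\{W_a\}$ of $X$, liftings $\widetilde W_a$, and isomorphisms $\varphi_{ab}$ between them on the overlaps. On $W_a\cap U$ the polar part is the class of the $T_X$-torsor $P_a=\mathrm{Isom}(\widetilde W_a,\widetilde U)$. The $\varphi_{ab}$ induce isomorphisms between these torsors. The image of $\xi(\widetilde U)$ in $H^2(X,j_*T_U)=H^2(X,T_X)$ is represented by the failure of these isomorphisms to satisfy the cocycle condition. Up to sign, this is the cocycle $\varphi_{ab}\varphi_{bc}\varphi_{ca}$, which defines $\ob(X)$.

Let $\xi$ be as in Definition~\ref{def l}, with its sign chosen so that it has the same image as $\xi(\widetilde U)$. By \eqref{local sequence}, $\xi-\xi(\widetilde U)$ comes from $H^1(U,T_U)$. Twisting $\widetilde U$ by such a class gives a lifting with polar part $\xi$.
\end{proof}

\subsection{The inverse Cartier transform}
A \emph{Higgs sheaf} is a coherent sheaf $E$ with a linear map $\theta:E\to E\otimes\Omega^1$ such that the endomorphisms $\theta_v$, for local vector fields $v$, commute. We call it \emph{$p$-nilpotent} if every product of $p$ of the $\theta_v$ vanishes. We use the same term for an integrable connection whose $p$-curvature has this property. Semistability of a Higgs sheaf or of a connection is tested on invariant subsheaves.

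\begin{Thm}[\cite{OV}, Theorem 2.8]\label{Cartier}
A lifting $\widetilde U$ of a smooth variety $U$ determines an exact equivalence $C^{-1}$ from $p$-nilpotent Higgs sheaves on $U$ to coherent sheaves with a $p$-nilpotent integrable connection. It sends $(E,0)$ to $F^*E$ with its canonical connection.
\end{Thm}

We need the following description of the underlying sheaf of $C^{-1}(E,\theta)$ (\cite{OV}, \S2; \cite{LSZ1}). A lifting $F_a$ of Frobenius over an open set $\widetilde U_a$ gives a functorial identification of this sheaf with $F^*E$ on $U_a$. Two liftings $F_a,F_b$ differ by a section $h_{ab}$ of $F^*T_U$, given by
$$h_{ab}(F^*du)=\bigl(F_a^*\tilde u-F_b^*\tilde u\bigr)/p .$$
The two identifications then differ by
\begin{equation}\label{gluing}
\exp\bigl(\pm\langle h_{ab},F^*\theta\rangle\bigr),\qquad\text{where}\quad \exp(t):=\sum_{d<p}t^d/d! .
\end{equation}
The sign depends on conventions and plays no role here.

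\subsection{Semistable systems of Hodge sheaves}
A \emph{system of Hodge sheaves} is a graded Higgs sheaf $E=\bigoplus_{i=0}^NE^i$ with $\theta(E^i)\subset E^{i-1}\otimes\Omega_X^1$. We only consider torsion free systems. After renumbering we may assume that all the ranks $r_i=\operatorname{rk}E^i$ are positive. Then $N<\operatorname{rk}E$, so a system of rank at most $p$ is $p$-nilpotent.

\begin{Thm}[\cite{La2}, Theorem 5.5 and Corollary 5.7; see also the appendix of \cite{LSZ2}]\label{Simpson}
A semistable integrable connection, or a semistable Higgs sheaf, on $X$ has a Griffiths transverse filtration whose associated graded sheaf is a semistable system of Hodge sheaves.
\end{Thm}

No lifting is assumed in this theorem. Passing to the graded sheaf preserves $\Delta$. Passing then to the double dual preserves semistability and does not increase $\Delta$. Let
$$d_r:=\inf\{\Delta(E)\mid E\text{ is a reflexive semistable system of Hodge sheaves of rank }r\}.$$
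It follows that
\begin{equation}\label{dr}
\Delta(V)\ge d_r
\end{equation}
for every semistable integrable connection or Higgs sheaf $V$ of rank $r$.

\begin{Lem}[Langer]\label{finite}
We have $d_r>-\infty$.
\end{Lem}
\begin{proof}
Choose an ample divisor $A$ such that $T_X(A)$ is globally generated. Then $\Omega_X^1$ embeds in a direct sum of copies of $\cO_X(A)$. Let $(E,\theta)$ be semistable, and let $E'$ be a proper non-zero term of the Harder--Narasimhan filtration of the sheaf $E$. The induced map $E'\to(E/E')\otimes\Omega^1_X$ is non-zero. So consecutive slopes differ by at most $A\cdot H^{n-1}$, and
$$\mu_{\max}(E)-\mu_{\min}(E)\le(r-1)A\cdot H^{n-1}.$$

Let $L_{\max}$ and $L_{\min}$ be the limits of $p^{-e}\mu_{\max}(F^{e*}E)$ and $p^{-e}\mu_{\min}(F^{e*}E)$. By \cite{La1}, Corollary 2.5, they differ from $\mu_{\max}(E)$ and $\mu_{\min}(E)$ by at most $\frac{r-1}{p-1}A\cdot H^{n-1}$. By \cite{La1}, Theorem 5.1,
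$$H^n\,\Delta(E)+r^2\bigl(L_{\max}-\mu(E)\bigr)\bigl(\mu(E)-L_{\min}\bigr)\ge0 .$$
This bounds $\Delta(E)$ from below in terms of $X$, $H$ and $r$.
\end{proof}

\section{Examples}
\subsection{The general upper bound}
\begin{Prop}\label{upper}
Every smooth projective surface satisfies $\ell(X)\le h^2(X,T_X)$. If $X$ is minimal of general type, then $h^2(X,T_X)\le139K_X^2$.
\end{Prop}
\begin{proof}
Put $m=h^2(T_X)=h^0(\Omega^1_X\otimes\omega_X)$. There is a set of at most $m$ points on which no non-zero section of $\Omega_X^1\otimes\omega_X$ vanishes. This set carries every class of $H^2(X,T_X)$.

Let $X$ be minimal of general type. By \cite{Ek}, the system $|5K_X|$ is birational and $h^0(12K_X)=66K_X^2+\chi(\cO_X)$. So there are sections $s_0,s_1,s_2$ of $5K_X$ such that the twisted forms
$$\alpha_i=s_0^2\,d(s_i/s_0)\in H^0(X,\Omega_X^1(10K_X)),\qquad i=1,2,$$
are generically independent. Taking exterior products with them embeds $\Omega^1_X\otimes\omega_X$ in $\cO_X(12K_X)^{\oplus2}$. Noether's inequality $K_X^2\ge2p_g-4$ holds in all characteristics \cite{Li}, so $\chi(\cO_X)\le1+p_g\le\frac72K_X^2$. Hence $m\le2(66+\frac72)K_X^2$.
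\end{proof}

\subsection{Non-liftable surfaces with small obstruction}
Let $p\ge3$ and let $Y$ be a smooth projective surface that does not lift, for instance a counterexample to Kodaira vanishing \cite{Ra, DI}. Fix a subscheme $Z\subset Y$ of length $\ell(Y)$ carrying $\ob(Y)$. Let $M$ be a high multiple of an ample divisor, and choose a smooth curve $B\in|2M|$ disjoint from $Z$. Let $\pi:X\to Y$ be the double cover branched along $B$. Then $K_X=\pi^*(K_Y+M)$ is ample, and $K_X^2$ tends to infinity with $M$.

\begin{Prop}\label{double}
We have $0<\ell(X)\le2\ell(Y)+p_g(Y)$.
\end{Prop}
\begin{proof}
Identify $B$ with the ramification curve. There is an exact sequence
$$0\to T_X\xrightarrow{d\pi}\pi^*T_Y\to N\to0,\qquad N=\cO_Y(B)|_B .$$
Lifting $\pi$ over affine open sets shows that $d\pi(\ob(X))=\pi^*\ob(Y)$. The right-hand side is non-zero, because $\cO_Y$ is a direct summand of $\pi_*\cO_X$. Thus $\ell(X)>0$.

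As $\pi$ is \'etale over $Z$, the local class on $Z$ representing $\ob(Y)$ pulls back to a local class with values in $T_X$. This gives a class $o\in H^2(X,T_X)$, carried by $\pi^{-1}(Z)$, with $d\pi(o)=\pi^*\ob(Y)$. Hence $\ob(X)-o$ is the coboundary of some $\nu\in H^1(B,N)$.

For $M$ large we have $h^1(B,N)=h^0(B,\omega_Y|_B)=p_g(Y)$. Let $D$ be a set of $p_g(Y)$ general points of $B$, so that $H^1(B,N(D))=0$. Then $\nu$ comes from an element of $H^0(N(D)|_D)\subset H^1_D(N)$, which is killed by $I_D$. Its coboundary in $H^2_D(X,T_X)$ is also killed by $I_D$. So $D$ carries $\ob(X)-o$, and $\pi^{-1}(Z)\cup D$ carries $\ob(X)$.
\end{proof}

Theorem~\ref{Higgs} and Corollary~\ref{vanishing} therefore hold on all these surfaces with constants independent of $M$.

\section{Higgs sheaves on varieties that do not lift}
For a system of Hodge sheaves $E$ with ranks $r_0,r_1,\dots$, we put
$$w(E):=\min(r_0,r_1)+\sum_{i\ge2}i(i+1)r_i ,$$
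where $r_i=0$ for $i>N$. Since $r_0,\dots,r_N$ are positive, a system of rank $r\ge2$ satisfies
\begin{equation}\label{wr}
w(E)\le 1+\sum_{i=2}^{r-1}i(i+1)=\frac{r^3-r-3}{3}=:w_r .
\end{equation}
In particular $w_2=1$ and $w_3=7$.

\begin{Prop}\label{step}
Let $E$ be a reflexive semistable system of Hodge sheaves of rank $r\le p$ on $X$. Then there is a semistable integrable connection $V$ of rank $r$ on $X$ with
$$\Delta(V)\le p^2\bigl(\Delta(E)+2r\,w(E)\,\ell_H(X)\bigr).$$
\end{Prop}
\begin{proof}
Choose $Z$ of degree $\ell_H(X)$ carrying $\ob(X)$, and a lifting $\widetilde U$ of $U=X\setminus Z$ as in Lemma~\ref{polar}. Denote its polar part by $\xi$. The sheaf $C^{-1}(E|_U)$ is locally isomorphic to $F^*E$, so it is reflexive. Therefore
$$V:=j_*C^{-1}(E|_U)$$
is coherent and reflexive, and the connection extends to it.

\emph{Step 1: semistability.} First Chern classes can be computed on $U$. Let $V'\subset V$ be an invariant subsheaf. By Theorem~\ref{Cartier}, $V'|_U=C^{-1}(G)$ for a Higgs subsheaf $G\subset E|_U$. The sheaf $G$ has a filtration whose quotients have zero Higgs field, and $C^{-1}$ is $F^*$ on these quotients. So $c_1(V')=p\,c_1(j_*G)$, and
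$$\mu(V')=p\,\mu(j_*G)\le p\,\mu(E)=\mu(V).$$

\emph{Step 2: reduction to a local estimate.} Let $V_i:=j_*C^{-1}\bigl((E^0\oplus\dots\oplus E^i)|_U\bigr)$. Then $V_i/V_{i-1}$ embeds in $j_*(F^*E^i|_U)=F^*E^i$, with a cokernel $Q_i$ supported on $Z$. Since $\mathrm{ch}_d(F^*E)=p^d\,\mathrm{ch}_d(E)$, we get
$$\Delta(V)=p^2\Delta(E)+2r\sum_\eta\sum_i\Len(Q_{i,\eta})\,\bigl(H^{n-2}\cdot\overline{\{\eta\}}\bigr),$$
where $\eta$ runs over the points of $Z$ of codimension two. Fix such a point. Put $R=\cO_{X,\eta}$, $J=I_{Z,\eta}$ and $\lambda=\Len R/J$. It remains to prove that
\begin{equation}\label{goal}
\sum_i\Len(Q_{i,\eta})\le p^2w(E)\lambda .
\end{equation}

\emph{Step 3: the transition function near $\eta$.} The ring $R$ is regular of dimension two and has infinite residue field. So $J$ has a reduction generated by two elements $f,g$, and $\Len R/(f,g)$ is the multiplicity $e(J)$. Lech's inequality \cite{Le} for such a ring reads $e(J)\le2\Len R/J$. Hence
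\begin{equation}\label{Lech}
\Len R/(f,g)\le2\lambda .
\end{equation}

The class $\xi_\eta$ is killed by the regular sequence $f,g$. It is therefore the class of a fraction $\delta=v/(fg)$ with $v\in T_{X,\eta}$. Choose an affine neighbourhood $W$ of $\eta$ on which $f,g,v$ are defined and the $E^i$ are free, such that $W\cap U=W_f\cup W_g$ and $\xi|_W$ is the class of the \v Cech cocycle $\delta$. Choose a lifting $\widetilde W$ and a lifting $\Phi$ of Frobenius to its coordinate ring.

By the definition of $\xi$, the part of $\widetilde U$ over $W\cap U$ is obtained by gluing $\widetilde W_f$ and $\widetilde W_g$ along $\tau=1+p\delta$, up to the sign of $v$. Each of the two pieces inherits a lifting of Frobenius from $\Phi$. On the overlap these liftings are $\Phi$ and $\tau\Phi\tau^{-1}$. Since $\delta$ kills $p$-th powers, we have
$$\tau\Phi\tau^{-1}(\tilde u)=\tau\bigl(\Phi(\tilde u)-p\,\delta(u)^p\bigr)=\Phi(\tilde u)-p\,\delta(u)^p .$$
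So the two liftings of Frobenius differ by $\pm F^*\delta$. By \eqref{gluing}, the sheaf $V|_{W\cap U}$ is obtained by gluing two copies of $F^*E$ along $F^*\exp(t)$, where
$$t=\frac{\psi}{fg},\qquad\psi=\pm\theta_v .$$

\emph{Step 4: the estimate.} Write $E_f$, $E_g$ and $E_{fg}$ for the localizations of the stalk $E_\eta$, and put
$$\Gamma=\{(s',s'')\in E_f\oplus E_g\mid s'=\exp(t)s''\text{ in }E_{fg}\}.$$
Let $\Gamma_i$ consist of the pairs with components of degree at most $i$. Taking the component of degree $i$ maps $\Gamma_i$ onto a submodule $M^i\subset E^i_\eta$. Frobenius is flat on $R$, so Step 3 gives $V_{i,\eta}=F^*\Gamma_i$ and
$$Q_{i,\eta}=F^*(E^i_\eta/M^i).$$
The functor $F^*$ multiplies lengths of $R$-modules by $p^2$. As $J$ kills the class of $\delta$ in local cohomology, it also kills that of $t$. Now \eqref{goal} follows from \eqref{Lech} and Proposition~\ref{App}.
\end{proof}

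\begin{Thm}\label{refined}
Let $2\le r\le p$. Then
$$d_r\ge-\frac{2r\,w_r\,p^2}{p^2-1}\,\ell_H(X).$$
More precisely, every reflexive semistable system of Hodge sheaves $E$ of rank $r$ satisfies
\begin{equation}\label{refined ineq}
\Delta(E)\ge-2r\Bigl(w(E)+\frac{w_r}{p^2-1}\Bigr)\ell_H(X).
\end{equation}
\end{Thm}
\begin{proof}
Proposition~\ref{step} and \eqref{dr} give
\begin{equation}\label{recursion}
d_r\le p^2\bigl(\Delta(E)+2r\,w(E)\,\ell_H(X)\bigr).
\end{equation}
Use \eqref{wr} and take the infimum over $E$. This gives $d_r\le p^2\bigl(d_r+2r\,w_r\,\ell_H(X)\bigr)$. Since $d_r$ is finite by Lemma~\ref{finite}, the first inequality follows. Substituting it into \eqref{recursion} gives the second.
\end{proof}

Together with \eqref{dr}, this proves Theorem~\ref{Higgs}.

\begin{Cor}\label{MY}
Suppose that $p>n$, that $\Omega_X^1$ is semistable, and that $K_X\cdot H^{n-1}\ge0$. Then
$$\bigl(2(n+1)c_2(X)-n\,c_1(X)^2\bigr)\cdot H^{n-2}\ge-2(n+1)\Bigl(1+\frac{w_{n+1}}{p^2-1}\Bigr)\ell_H(X).$$
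\end{Cor}
\begin{proof}
Consider Simpson's system $E^0=\cO_X$, $E^1=\Omega^1_X$, whose Higgs field is the identity of $\Omega^1_X$. A non-zero saturated invariant subsheaf contains $\cO_X$. So it equals $\cO_X\oplus G$ for some $G\subset\Omega_X^1$ of rank $s\le n$. Its slope is at most
$$\frac{s}{n(s+1)}K_X\cdot H^{n-1}\le\frac{1}{n+1}K_X\cdot H^{n-1}=\mu(E).$$
Thus $E$ is semistable. Apply \eqref{refined ineq} with $w(E)=1$.
\end{proof}

\begin{Cor}\label{line}
Let $X$ be a surface and let $L\subset\Omega_X^1$ be an invertible subsheaf with $L\cdot H\ge0$ for some ample $H$. Then $L^2\le\frac{4p^2}{p^2-1}\,\ell(X)$.
\end{Cor}
\begin{proof}
The system $E^0=\cO_X$, $E^1=L$ is semistable, since $\cO_X$ is its only saturated invariant subsheaf of rank one. It has $\Delta(E)=-L^2$ and $w(E)=1$. Apply \eqref{refined ineq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vanishing}]
Part (1) follows from Corollary~\ref{line}. For (2) we follow Mumford's argument (see \cite{Re}). Suppose there is a non-split extension
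$$0\to\cO_X\to G\to L\to0 .$$
Then $\Delta(G)=-L^2$. By \eqref{refined ineq} with zero Higgs field and $w(G)=0$, the bundle $G$ is not semistable.

So $G$ has a saturated invertible subsheaf $A$ such that $B=L-A$ satisfies $(A-B)\cdot H>0$ and $A\cdot B\le c_2(G)=0$. As $A\cdot H>0$, the map $A\to L$ is non-zero. Hence $B$ is effective, and it is non-zero because the extension does not split.

We have $(A-B)^2=L^2-4A\cdot B>0$. So $A-B$ lies in the positive cone and $(A-B)\cdot L>0$, that is, $L^2>2L\cdot B\ge0$. Moreover $L\cdot B\le B^2$, so the Hodge index theorem gives
$$L^2\,(L\cdot B)\le L^2B^2\le(L\cdot B)^2 .$$
This forces $L\cdot B=B^2=0$. Then $B$ is numerically trivial, which is impossible for a non-zero effective divisor.
\end{proof}

\section{Surfaces of general type}
Let $X$ be a minimal surface of general type, and write $K=K_X$ and $\ell=\ell(X)$. As in \cite{Mi} and \cite{La3}, invertible subsheaves of $\Omega^1_X$ of large degree have to be treated separately.

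\begin{Lem}\label{dichotomy}
Suppose that $\Omega_X^1$ is not semistable for any ample divisor. Then it has a saturated invertible subsheaf $L$ such that $2L\cdot K\ge K^2$ and $L\cdot H>0$ for some ample $H$.
\end{Lem}
\begin{proof}
Fix an ample divisor $A$. There is a constant $C$ with $(2L-K)\cdot A\le C$ for all invertible $L\subset\Omega_X^1$. Let $H=mK+A$ with an integer $m>\max(C,0)$. Choose a saturated invertible $L\subset\Omega^1_X$ with $(2L-K)\cdot H>0$. Then $L\cdot H>0$. The integer $(2L-K)\cdot K$ is greater than $-C/m>-1$, so it is non-negative.
\end{proof}

\begin{Lem}\label{numerical}
Let $L\subset\Omega_X^1$ be a saturated invertible subsheaf with $2L\cdot K\ge K^2$, and let $m\in\{3,4\}$.
\begin{enumerate}
\item If $c_2\ge0$, then $K^2-mc_2\le L^2$.
\item If $c_2<0$, then $K^2-mc_2\le\frac{3m+4}{9}L^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $x=L\cdot K/K^2$, $y=L^2/K^2$ and $c=c_2/K^2$. We have $x\ge\frac12$. The Hodge index theorem gives $y\le x^2$. Since $\Omega_X^1/L$ is torsion free, $c_2\ge L\cdot(K-L)$, that is, $c\ge x-y$.

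(1) If $x>1$, then $1-mc\le x-c\le y$. If $x\le1$, then
$$1-mc\le1-mx+my\le y+(1-x)\bigl(1-(m-1)x\bigr)\le y .$$

(2) Here $y\ge x-c>0$. So $x\ge\sqrt y$, and $y-\sqrt y\ge-c$. Let $s>1$ be the solution of $s^2-s=-c$. Then $y\ge s^2$. By \eqref{GSZ} we have $s^2-s\le\frac58$, so $s<\frac32$. The function $m-mu+u^2$ is decreasing for $u\le1$. Comparing its values at $u=1/s$ and $u=2/3$, we get
$$1-mc=\Bigl(m-\frac ms+\frac1{s^2}\Bigr)s^2\le\Bigl(\frac m3+\frac49\Bigr)y .$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Part (4) is Proposition~\ref{upper}. For the other parts there are two cases.

Suppose first that $\Omega^1_X$ is semistable for some ample divisor. If $p\ge3$, Corollary~\ref{MY} gives
$$K^2-3c_2\le\Bigl(3+\frac{21}{p^2-1}\Bigr)\ell .$$
The coefficient is at most $\frac{45}{8}<\frac{13}2$, and it is at most $\frac{4p^2}{p^2-1}$ when $p\ge5$. If $p=2$, apply \eqref{refined ineq} to $\Omega^1_X$ with zero Higgs field. This gives $K^2-4c_2\le\frac43\ell$.

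Otherwise, take $L$ as in Lemma~\ref{dichotomy}. By Corollary~\ref{line},
$$L^2\le\frac{4p^2}{p^2-1}\,\ell .$$
Part (2) now follows from Lemma~\ref{numerical}(1). For $p\ge3$ we have $L^2\le\frac92\ell$, so Lemma~\ref{numerical} gives
$$K^2-3c_2\le\frac{13}{9}\cdot\frac92\,\ell=\frac{13}{2}\,\ell .$$
For $p=2$ we have $L^2\le\frac{16}3\ell$, so $K^2-4c_2\le\frac{16}{9}\cdot\frac{16}3\,\ell\le10\,\ell$.
\end{proof}

Corollary~\ref{negative} follows from parts (1) and (4).

\section{Appendix}
Let $(R,\mathfrak m)$ be a two-dimensional regular local $k$-algebra, and let $f,g$ be a system of parameters. Let $E=\bigoplus_{i=0}^NE^i$, where $N\le p-1$ and $E^i$ is a free $R$-module of rank $r_i$. Let $\psi$ be an endomorphism of $E$ of degree $-1$, and put $t=\psi/(fg)$.

Consider the pairs $(s',s'')\in E_f\oplus E_g$ with $s'=\exp(t)s''$ and with components of degree at most $i$. The components of degree $i$ of $s'$ and $s''$ agree, so they define an element of $E^i_f\cap E_g^i=E^i$. Let $M^i\subset E^i$ be the submodule of elements obtained in this way.

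\begin{Prop}\label{App}
Let $J\subset R$ be an ideal of finite colength $\lambda$ which kills the class of $t$ in $H^2_{\mathfrak m}(\operatorname{End}E)$. Assume that $\Len R/(f,g)\le2\lambda$. Then
\begin{enumerate}
\item $M^0=E^0$;
\item $\Len E^1/M^1\le\min(r_0,r_1)\,\lambda$;
\item $\Len E^i/M^i\le i(i+1)\,r_i\,\lambda$ for all $i$.
\end{enumerate}
\end{Prop}

We begin with a lemma.

\begin{Lem}\label{Pade}
For $0\le i\le N$ we have $(f,g)^iE^i\subset M^i$.
\end{Lem}
\begin{proof}
Let $a+b=i$ and $e\in E^i$. The classical Pad\'e approximant of the exponential function of type $(b,a)$ has numerator and denominator
$$P(z)=\sum_{d=0}^b\binom bd\frac{(i-d)!}{i!}z^d,\qquad Q(z)=\sum_{d=0}^a\binom ad\frac{(i-d)!}{i!}(-z)^d .$$
They satisfy $P(0)=Q(0)=1$ and $P(z)\equiv e^zQ(z)$ modulo $z^{i+1}$. This is an identity over $\mathbb Z[1/i!]$, so it holds over $k$ because $i<p$. Put
$$s'=f^ag^bP(t)e,\qquad s''=f^ag^bQ(t)e .$$
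Since $\deg P\le b$, we have $s'\in E_f$. Since $\deg Q\le a$, we have $s''\in E_g$. As $t^{i+1}e=0$, we have $s'=\exp(t)s''$. The component of degree $i$ of this pair is $f^ag^be$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{App}]
Since $f,g$ is a regular sequence,
$$\Len R/(f,g)^i=\binom{i+1}{2}\Len R/(f,g)\le i(i+1)\lambda .$$
So (1) and (3) follow from Lemma~\ref{Pade}.

An element $e\in E^1$ belongs to $M^1$ if and only if $te\in E^0_f+E^0_g$. Hence $E^1/M^1$ is isomorphic to the image of the map
$$t:E^1\to E^0_{fg}/(E^0_f+E^0_g)=H^2_{\mathfrak m}(R)^{\oplus r_0}.$$
This image is killed by $J$ and has $r_1$ generators, so its length is at most $r_1\lambda$. By Matlis duality, the submodule of $H^2_{\mathfrak m}(R)$ killed by $J$ has length $\lambda$. So the length of the image is also at most $r_0\lambda$. This proves (2).
\end{proof}

\end{document}
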